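\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dyad}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ntr}{\overline{tr}}
\DeclareMathOperator{\lin}{lin}
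\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\large Quantum random walks and the Heisenberg limit\\ under correlated noise}\\[1ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
For a probe used $n$ times under memoryless noise, a linear-algebraic
test decides whether the optimal quantum Fisher information is of order
$n^2$ or of order at most $n$. Both the test and the dichotomy are shown
to fail when the noise is driven by a hidden finite-state Markov chain.
No algorithm distinguishes quadratic from linear growth, even for a
three-qubit probe and arbitrarily rare unitary errors, and two hidden
states suffice to produce every exponent between $1$ and $2$. The same
holds for Lindblad dynamics with arbitrarily fast control. A necessary
and sufficient condition for quadratic growth is obtained when one
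hidden state predominates, and the threshold in this hypothesis is sharp.
\end{abstract}

\section{Introduction}

Quantum metrology asks how well a parameter $\theta$ can be estimated
from $n$ noisy applications of a rotation $e^{-\I\theta G}$. The usual
measure is $F_n$, the largest quantum Fisher information available to an
adaptive protocol with noiseless ancillas. When the noise acts
independently at each step, with Kraus operators $K_e$, the answer is
known \cite{FuI08,DKG12,DeM14,ZhJ21,KGAD23}. If
\begin{equation}\label{eqn:hnks}
G\notin\lin\{K_e^*K_{e'}\}
\end{equation}
then error correction makes $F_n$ of order $n^2$, the \emph{Heisenberg
limit}. Otherwise $F_n=O(n)$, the \emph{standard quantum limit}. For the
continuous-time version, see \cite{ZZPJ18}.

The extension of this theorem to noise with a finite hidden memory has
remained open. Altherr and Yang \cite{AlY21} express $F_n$, for each
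fixed $n$, as a semidefinite program. Kurdzia{\l}ek, Albarelli and
Demkowicz-Dobrza\'nski \cite{KAD25} bound its growth from above by
handing the memory to the experimenter after every $m$ steps; their
bounds are not guaranteed to be tight. Mann, Cao, Laflamme and Zhou
\cite{MCLZ25} give three sufficient conditions for the Heisenberg limit
in continuous time; see also \cite{ShT26}. Three questions are left by
this work. What replaces \eqref{eqn:hnks}? Can the replacement be
checked? Does the standard limit apply when it fails?

These questions are answered below for the simplest kind of memory, a
classical Markov chain which is not influenced by the probe. Let $\mu$
and $\nu$ be its initial and stationary distributions, and let
$\kappa:=\max_x\mu_x\max_y\nu_y$. A sequence $\Delta_m$ is defined by
finite-dimensional convex problems, and $\Delta_m/m$ has a limit
$\Delta$. Theorem~\ref{thm:criterion} shows that, if $\kappa>1/2$, then
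\[
(2\kappa-1)^2\Delta^2\le\liminf_{n\to\infty}\frac{F_n}{n^2}
\le\limsup_{n\to\infty}\frac{F_n}{n^2}\le\Delta^2 .
\]
Thus $\Delta>0$ is necessary and sufficient for the Heisenberg limit.
This equivalence can fail when $\kappa=1/2$.

The other two questions have negative answers. By
Theorem~\ref{thm:undecidable}, no algorithm decides whether
$F_n\asymp n^2$ or $F_n\asymp n$, even when one of the two is promised.
Hence there is no effective analogue of \eqref{eqn:hnks} for any class
of noise which contains these chains. By Theorem~\ref{thm:exponents},
for every $\gamma\in(1,2)$ there is a chain with two states for which
\[
c\,n^\gamma(\log n)^{-2}\le F_n\le C\,n^\gamma\log n .
\]
In both results the probe consists of three qubits, the errors are
unitary and as rare as desired, and the correlation time is bounded by
an absolute constant. Theorem~\ref{thm:continuous} carries both results
over to the continuous-time setting of \cite{MCLZ25}.

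The method has parallels with Belton's treatment of quantum random walks with
particles in an arbitrary normal state \cite{Bel12}, which extends
\cite{AtP06}. There, operators on a particle are turned into vectors
$[X]$ in a concrete GNS space, and the noises present in the limit are
found as a span of such vectors. The generator is split by a conditional
expectation into a part of order $\tau$, which gives a drift, and a part
of order $\tau^{1/2}$, which gives noise. Here the hidden memory takes
the place of the system and the uses of the probe take the place of the
particles. A signal which adds up as a drift gives the Heisenberg limit,
and one which adds up as noise gives the standard limit. Belton's
convergence theorem is not invoked; instead, two analogous devices are applied
to windows of every length. On long windows the span of the noise
vectors is rich enough to encode a computation.

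Several other ideas are borrowed. Upper bounds by a change of
purification go back to \cite{FuI08,DKG12,DeM14}, and the upper bound in
Theorem~\ref{thm:criterion} is in essence that of \cite{KAD25}. The code
in Lemma~\ref{lem:code} is that of \cite{ZZPJ18}. Superpositions over
the steps of a computation are familiar from Hamiltonian complexity, as
in \cite{CPW15}. Elkouss and P\'erez-Garc\'ia \cite{ElP18} showed that
memory can make a channel capacity uncomputable, but their memory is
steered by the input. Fractional exponents are known in the Zeno regime
\cite{MBF11,CHP12}, where they come from shortening the interrogation
time as the number of probes grows.

Section~\ref{sec:walks} sets out the model and the separation of scales,
and Section~\ref{sec:gns} builds codes from GNS vectors. The criterion
is proved in Section~\ref{sec:criterion}. Section~\ref{sec:main}
contains the main construction, which is applied in
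Section~\ref{sec:applications}.

\subsection{Conventions and notation}

Hilbert spaces are finite dimensional, with inner products linear on the
right, and $\sB(\sH)$ is the algebra of operators on $\sH$. The trace is
$\tr$, the normalised trace is $\ntr$ and the Pauli matrices are
$\sigma_1$, $\sigma_2$ and $\sigma_3$. Tensor factors on which an
operator acts as the identity are often omitted. A dot denotes the
derivative at $\theta=0$. The relation $a_n\asymp b_n$ means that
$a_n/b_n$ lies between two positive constants for all large $n$.

\section{Walks with a hidden memory}\label{sec:walks}

\subsection{Sources and strategies}

Fix the probe space $\sK$ and a self-adjoint \emph{signal}
$G\in\sB(\sK)$.

\begin{definition}
A \emph{source} consists of a finite directed graph, with vertex set $S$
and edge set $E$, a probability vector $\mu$ on $S$ and operators
$K_e\in\sB(\sK)$ such that
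\begin{equation}\label{eqn:source}
\sum_{e:x\to y}K_e^*K_e=P_{xy}I\qquad\text{for all }x,y\in S,
\end{equation}
where $P$ is a primitive stochastic matrix. Loops and multiple edges are
allowed. The stationary distribution of $P$ is $\nu$. The source is
\emph{random unitary} if $K_e=p_e^{1/2}U_e$ for each edge, with $U_e$
unitary.
\end{definition}

\begin{definition}
A \emph{strategy} of length $n$ consists of a Hilbert space $\sH$, a
unit vector $\psi\in\sH$ and unital $*$-representations
$\pi_1,\ldots,\pi_n$ of $\sB(\sK)$ on $\sH$. For a path
$e=(e_1,\ldots,e_n)$, let
\[
\psi_e(\theta):=\pi_n(K_{e_n}e^{-\I\theta G})\cdots
\pi_1(K_{e_1}e^{-\I\theta G})\psi,\qquad
\rho_\theta:=\sum_{x\in S}\mu_x\sum_{e\text{ from }x}
\dyad{\psi_e(\theta)}{\psi_e(\theta)}.
\]
The \emph{slope} of a self-adjoint $O\in\sB(\sH)$ is
$d(O):=\tr(\dot\rho\,O)$. The \emph{optimal Fisher information} $F_n$ is
the supremum of $d(O)^2$ over all strategies of length $n$ and all $O$
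with $\tr(\rho_0O^2)\le1$.
\end{definition}

\begin{remark}
Each representation has the form $X\mapsto W_t^*(X\otimes I)W_t$ with
$W_t$ unitary. A strategy is therefore an adaptive protocol with
ancillas, written in the Heisenberg picture of its controls.
Measurements and other channels are included by dilation. The supremum
over $O$ is the usual quantum Fisher information of $\rho_\theta$ at
$0$. As the controls can undo a known rotation, the choice of the point
$0$ is immaterial.
\end{remark}

\subsection{The two scales}

\begin{notation}
Given a strategy, define the isometries
\[
V_t:\sH\otimes\C^S\to\sH\otimes\C^S\otimes\C^E_{(t)};\
\xi\otimes|x\rangle\mapsto\sum_y\sum_{e:x\to y}
\pi_t(K_e)\xi\otimes|y\rangle\otimes|e\rangle .
\]
The factor $\C^E_{(t)}$ is the \emph{record} of step $t$. For an
interval of steps $J$, let $V_J$ be the time-ordered product of the
$V_t$ with $t\in J$. The state of the walk started at the vertex $x$ is
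$\Xi=\Xi^x:=V_n\cdots V_1(\psi\otimes|x\rangle)$. For
$X\in\sB(\sH\otimes\C^S)$, let
\[
\iota_t(X):=V_n\cdots V_t\,X\,V_{t-1}\cdots V_1(\psi\otimes|x\rangle).
\]
Replacing each $V_t$ by $V_t\pi_t(e^{-\I\theta G})$ defines $\dot V_J$
and $\dot\Xi$, and $\I\dot\Xi=\sum_t\iota_t\bigl(\pi_t(G)\bigr)$.
\end{notation}

If $h$ is a self-adjoint operator on the records then it commutes with
$O$, so $\langle O\Xi,h\Xi\rangle$ is real. Hence
\begin{equation}\label{eqn:gauge}
d(O)=2\sum_x\mu_x\im\langle O\Xi^x,\I\dot\Xi^x-h\Xi^x\rangle,
\quad\text{so}\quad
|d(O)|\le2\max_x\|\I\dot\Xi^x-h\Xi^x\|
\end{equation}
whenever $\tr(\rho_0O^2)\le1$. Taking $h=0$ gives
$F_n\le4n^2\|G\|^2$.

The next lemma is the form taken here by the separation of drift from
noise.

\begin{lemma}\label{lem:scales}
Let $J_1,\ldots,J_N$ be intervals of steps, each of which meets at most
$c$ members of the list, itself included. Let $y_k$ be obtained from
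$\Xi$ by replacing $V_{J_k}$ with an operator $D_k$ between the same
spaces. Then
\[
\Bigl\|\sum_ky_k\Bigr\|\le\sum_k\|V_{J_k}^*D_k\|
+\Bigl(c\sum_k\|D_k\|^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $D_k=V_{J_k}V_{J_k}^*D_k+(I-V_{J_k}V_{J_k}^*)D_k$, and let
$y_k=y_k'+y_k''$ accordingly. Then $\|y_k'\|\le\|V_{J_k}^*D_k\|$ and
$\|y_k''\|\le\|D_k\|$. Suppose $J_k$ ends before $J_l$ begins. After
the isometries which follow $J_l$ are cancelled,
$\langle y_k'',y_l''\rangle$ contains the factor
$V_{J_l}^*(I-V_{J_l}V_{J_l}^*)=0$. Thus
$\|\sum_ky_k''\|^2\le c\sum_k\|D_k\|^2$.
\end{proof}

\section{Codes from a concrete GNS representation}\label{sec:gns}

\begin{notation}
Let $\sL$ be a Hilbert space and identify $\sL\otimes\sL^\dagger$ with
the Hilbert--Schmidt operators on $\sL$, so that $\sB(\sL)$ acts by left
multiplication. As in \cite[Section~3]{Bel12}, a density matrix
$\varrho$ has the GNS vector $\varrho^{1/2}$, and its GNS space is
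$\sL\otimes\sL_0^\dagger$, where $\sL_0$ is the support of $\varrho$.
States with orthogonal supports therefore have orthogonal GNS spaces.
For the tracial state, the GNS vector is $\omega$ and $[X]:=X\omega$, so
that $\langle[X],[Y]\rangle=\ntr(X^*Y)$.
\end{notation}

\begin{lemma}\label{lem:code}
Let $\mathcal U$ be a non-empty set of unitary operators on $\sL$, let
$A\in\sB(\sL)$ be self adjoint and let $Y\in\sB(\sL)$ be such that
\[
a:=\re\langle[Y],[A]\rangle>0\qquad\text{and}\qquad
[Y]\perp[U^*U']\quad\text{for all }U,U'\in\mathcal U.
\]
There exist an isometry $C:\C^2\to\sL\otimes\sL^\dagger$, a channel
$\mathcal R$ from $\sL\otimes\sL^\dagger$ to $\C^2$ and a number
$g\ge2a/\|[Y]\|$ such that, for every $U\in\mathcal U$, the qubit channel
\[
\rho\mapsto\mathcal R\bigl(Ue^{-\I\theta A}C\rho\,C^*e^{\I\theta A}U^*\bigr)
\]
is the identity at $\theta=0$ and has derivative
$\rho\mapsto-\frac{\I}{2}g(\sigma_3\rho-\rho\sigma_3)$ there.
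\end{lemma}
\begin{proof}
The set of products $U^*U'$ contains $I$ and is closed under adjoints.
Hence $Y+Y^*$ is traceless and orthogonal to all these products. Let
$Y_\pm$ be its positive and negative parts, and let
$\varrho_\pm:=Y_\pm/\tr Y_+$. Let $C$ map the standard basis to the GNS
vectors $\varrho_+^{1/2}$ and $\varrho_-^{1/2}$. The supports are
orthogonal, so $C^*XC$ is diagonal, with entries $\tr(\varrho_\pm X)$,
for all $X\in\sB(\sL)$. In particular, each $C^*U^*U'C$ is a scalar.
Since $\ntr Y_+=\frac12\ntr|Y+Y^*|\le\|[Y]\|$,
\[
g:=\tr\bigl((\varrho_+-\varrho_-)A\bigr)=\frac{2a}{\ntr Y_+}
\ge\frac{2a}{\|[Y]\|}.
\]
The Knill--Laflamme theorem \cite{KnL97} states that, when all the
operators $C^*U^*U'C$ are scalars, there is a channel $\mathcal R$ with
Kraus operators $R_k$ such that each $R_kUC$ is a scalar $c_k(U)$. Then
$\sum_k\overline{c_k(U)}R_k=\sum_kC^*U^*R_k^*R_k=C^*U^*$, and so
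\[
\mathcal R(UXC\rho\,C^*U^*)=C^*XC\rho\qquad\text{for all }X\in\sB(\sL).
\]
Taking $X=I$ and $X=A$ gives the result.
\end{proof}

\section{A criterion for the Heisenberg limit}\label{sec:criterion}

\begin{definition}
Let $x\in S$ and let $\st$ be a strategy of length $m$. Its \emph{mean
signal} is the real number $g_\st:=\I\langle\Xi^x,\dot\Xi^x\rangle$. Its
\emph{Gram data} $\Gamma_\st$ are the numbers
$\langle\psi_e(0),\psi_{e'}(0)\rangle$, where $e$ and $e'$ are paths
from $x$ with the same final vertex. Let
\[
\Delta_m(x):=\sup\{g_\st-g_{\st'}:\Gamma_\st=\Gamma_{\st'}\},\qquad
\Delta_m:=\max_x\Delta_m(x),\qquad
\Delta:=\inf_{m\ge1}\frac{\Delta_m}{m}.
\]
\end{definition}

Thus $\Delta_m(x)$ is the largest difference in signal between two
strategies which cannot be told apart from the records. If $S$ is a
single point then $\Delta_m=m\Delta_1$, and $\Delta_1>0$ is
condition~\eqref{eqn:hnks}.

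\begin{lemma}\label{lem:dual}
For each $m\ge1$ there is a self-adjoint operator $h^{(m)}$ on $m$
records with the following property. For any strategy and any interval
$J$ of $m$ steps, with $h^{(m)}$ acting on the records of $J$, the
operator $D_J:=\I\dot V_J-h^{(m)}V_J$ satisfies
\begin{equation}\label{eqn:block}
V_J^*D_J=\sum_xB_x\otimes\dyad{x}{x},\qquad\text{where }
B_x=B_x^*\text{ and }\|B_x\|\le\tfrac12\Delta_m(x).
\end{equation}
Furthermore, $\Delta_m(x)/m\to\Delta$ for every $x\in S$.
\end{lemma}
\begin{proof}
Fix $x$. Taking direct sums of strategies shows that the pairs
$(g_\st,\Gamma_\st)$ form a convex set. The set $\mathcal D$ of
differences of such pairs is therefore convex, symmetric and bounded.
There is a real-linear functional which maps $(1,0)$ to $1$ and is
bounded by $\Delta_m(x)$ on $\mathcal D$. Indeed, if $(1,0)$ lies in the
span of $\mathcal D$, this follows from the Hahn--Banach theorem for the
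Minkowski functional of $\mathcal D$. If not, the functional may be
taken to vanish on $\mathcal D$.

Every real-linear functional of $\Gamma_\st$ has the form
$\langle\Xi^x,h_x\Xi^x\rangle$, with $h_x$ self adjoint and supported on
the paths from $x$. Hence $h_x$ may be chosen so that the numbers
$g_\st-\langle\Xi^x,h_x\Xi^x\rangle$ lie in an interval of length
$\Delta_m(x)$. Adding a multiple of the projection onto the paths from
$x$ centres this interval at $0$. Let $h^{(m)}:=\sum_xh_x$. The first
record determines the starting vertex, so $V_J^*D_J$ is diagonal in $x$.
The expectation of $B_x$ in any unit vector is one of the numbers just
bounded, which gives \eqref{eqn:block}.

Let $Q_y:=I\otimes\dyad{y}{y}$ on $\sH\otimes\C^S$. By \eqref{eqn:source},
\begin{equation}\label{eqn:markov}
V_J^*Q_yV_J=\sum_x(P^{|J|})_{xy}Q_x .
\end{equation}
For a strategy of length $k+m$, let $h$ be the sum of $h^{(k)}$ on the
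first $k$ records and $h^{(m)}$ on the others. Then \eqref{eqn:block}
and \eqref{eqn:markov} bound $|g_\st-\langle\Xi^x,h\Xi^x\rangle|$ by half
the right-hand side of
\begin{equation}\label{eqn:subadd}
\Delta_{k+m}(x)\le\Delta_k(x)+\sum_y(P^k)_{xy}\Delta_m(y).
\end{equation}
This proves \eqref{eqn:subadd}, because $\langle\Xi^x,h\Xi^x\rangle$
depends only on the Gram data. Thus $\Delta_m$ is subadditive and
$\Delta_m/m\to\Delta$. Finally, choose $k$ so that all entries of $P^k$
are at least some $\delta>0$. Then
$\Delta_{k+m}\le\Delta_k+(1-\delta)\Delta_m+\delta\Delta_m(y)$ for each
$y$, and the last claim follows.
\end{proof}

\begin{theorem}\label{thm:criterion}
For every source, $\limsup_nF_n/n^2\le\Delta^2$. If
$\kappa:=\max_x\mu_x\max_y\nu_y>1/2$ then
\[
\liminf_{n\to\infty}F_n/n^2\ge(2\kappa-1)^2\Delta^2 ,
\]
so $F_n\asymp n^2$ if and only if $\Delta>0$.
\end{theorem}
\begin{proof}
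Fix $m\ge1$ and $k\ge0$. Cover all but fewer than $m$ of the first $n-k$
steps by disjoint intervals of length $m$, and let $h$ be the sum of the
corresponding copies of $h^{(m)}$. Let $J$ consist of the last $k$
steps. By Lemmas~\ref{lem:scales} and~\ref{lem:dual},
\begin{equation}\label{eqn:split}
\I\dot\Xi^x-h\Xi^x=V_Jw'+w'',\qquad
\|w'\|\le\frac{n\Delta_m}{2m}+C_m\sqrt n,\qquad
\|w''\|\le(k+m)\|G\|,
\end{equation}
where $C_m$ does not depend on the strategy. With \eqref{eqn:gauge},
this gives the first claim.

Now write $d(O)=\sum_{x,y}\mu_xd_{xy}(O)$, where
\[
d_{xy}(O):=2\re\langle OQ_y\Xi^x,\dot\Xi^x\rangle
=2\im\langle OQ_y\Xi^x,Q_y(\I\dot\Xi^x-h\Xi^x)\rangle .
\]
By \eqref{eqn:markov}, $\|Q_yV_J\|^2=\max_x(P^k)_{xy}$, which tends to
$\nu_y$ as $k\to\infty$. This bound applies to both vectors in the last
inner product, up to the term $w''$. As $k$ and $m$ are arbitrary,
\eqref{eqn:split} shows that
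\begin{equation}\label{eqn:sector}
|d_{xy}(O)|\le\nu_y\Delta n+o(n),
\end{equation}
uniformly over all strategies and all $O$ with $\|O\|\le1$.

Fix $x$ which maximises $\mu_x$. By Lemma~\ref{lem:dual}, there are
strategies $\st$ and $\st'$ of length $n$ with equal Gram data and
$g_\st-g_{\st'}\ge\Delta n-o(n)$. For each $y$ there is then a partial
isometry $Z_y:\sH\to\sH'$ such that $Z_y\psi_e(0)=\psi'_e(0)$ and
$Z_y^*\psi_e'(0)=\psi_e(0)$ for all paths $e$ from $x$ to $y$. Use the
direct sum of $\st$ and $\st'$, with initial vector
$2^{-1/2}(\psi\oplus\psi')$, and let
\[
O_y:=\begin{bmatrix}0&-\I Z_y^*\\ \I Z_y&0\end{bmatrix}.
\]
If $\Xi$ and $\Xi'$ are the walks from $x$ for $\st$ and $\st'$, then
$O_yQ_y(\Xi\oplus\Xi')=Q_y(-\I\Xi\oplus\I\Xi')$. Hence
\[
\sum_yd_{xy}(O_y)=\re\bigl(\langle-\I\Xi,\dot\Xi\rangle
+\langle\I\Xi',\dot\Xi'\rangle\bigr)=g_\st-g_{\st'}\ge\Delta n-o(n).
\]
Comparison with \eqref{eqn:sector} shows that
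$d_{xy}(O_y)=\nu_y\Delta n+o(n)$ for every $y$. Choose $y$ to maximise
$\nu_y$, and apply \eqref{eqn:sector} to all the other terms in
$d(O_y)$. This gives
$d(O_y)\ge\kappa\Delta n-(1-\kappa)\Delta n-o(n)$.
\end{proof}

\begin{example}\label{exa:sharp}
Let $\sK=\C^2$, $G=\sigma_3$ and $S=\{0,1\}$. Take one edge from each
$x$ to each $y$, with operator $2^{-1/2}\sigma_3^{x+y}$, and start at
$0$, so that $\kappa=1/2$. The two strategies which hold the probe in an
eigenvector of $\sigma_3$ have equal Gram data, so $\Delta=2$. However,
the errors are independent and uniform on $\{I,\sigma_3\}$. They erase
the signal, and $F_n=0$. The threshold $1/2$ therefore cannot be lowered.
\end{example}

\section{Sources which rewrite words}\label{sec:main}

Throughout this section, $q:=1/25$, $\eps\in(0,1/4]$ and
$\lambda\in(0,1)$.

\begin{definition}
A \emph{word} is a finite sequence of letters from $\{1,2,3\}$. A
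\emph{rewriting system} is a set $R$ of pairs of words $(u,v)$ with the
following properties.
\begin{itemize}
\item[(i)] The word $v$ is obtained from $u$ by changing one letter or
by appending one letter.
\item[(ii)] Each word $u$ has at most one \emph{successor} $v$.
\item[(iii)] A given deterministic finite automaton, possibly partial,
accepts exactly the strings $(u(1),v(1))\cdots(u(k),v(k))$ with
$(u,v)\in R$. Here $k=|v|$, and $u(k):=0$ if a letter is appended.
\end{itemize}
The \emph{orbit} starts at the empty word $u_0$, and $u_{j+1}$ is the
successor of $u_j$. It \emph{terminates} if some $u_j$ has no successor.
Note that $|u_j|\le j$.
\end{definition}

\begin{notation}
Let $\sK:=\C^4\otimes\C^2$, let $M$ be the cyclic shift
$|k\rangle\mapsto|k+1\rangle$ on $\C^4$ and let $G:=M+M^*$. On $\C^2$,
let $\chi_0:=I$ and $\chi_a:=\I\sigma_a$ for $a=1,2,3$. The sixteen
vectors $[M^k\otimes\chi_a]$ are orthonormal. The operators
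\[
\chi_{aa}:=\chi_a\qquad\text{and}\qquad
\chi_{ab}:=(1+\lambda^2)^{-1/2}(\chi_a-\lambda\chi_b)\quad(a\ne b)
\]
are unitary, since $\chi_a^*\chi_b+\chi_b^*\chi_a=0$ when $a\ne b$.
\end{notation}

\begin{definition}\label{def:burst}
The \emph{source of $R$} is random unitary. Its vertices are a
\emph{quiet} vertex $o$, where it starts, and the states of the
automaton. Its edges are as follows.
\begin{itemize}
\item[(a)] At $o$ there is a loop, with probability $1-\eps$ and unitary
$I$. There is also a \emph{marker} edge from $o$ to the initial state,
with probability $\eps$ and unitary $M$.
\item[(b)] A transition $x\to y$ of the automaton with label $(a,b)$
gives an edge $x\to y$ if $a\ne0$, and an edge $x\to o$ if $y$ is
accepting. Each has probability $q$ and unitary $\chi_{ab}$.
\item[(c)] Each state $x$ has two \emph{abort} edges to $o$, with
unitaries $M^2$ and $M^3$. They share the remaining probability equally.
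\end{itemize}
Vertices which cannot be reached from $o$ are discarded.
\end{definition}

At most $21$ edges of type (b) leave any vertex, so each abort edge has
probability at least $2q$. Hence every vertex leads to $o$ in one step
with probability at least $4q$. It follows that the chain is primitive,
with a mixing time which does not depend on $R$. Balancing the flow into
and out of $o$ gives $1-\nu_o\le\eps/(4q)$.

\begin{notation}
The \emph{charge} of an edge is the power of $M$ in its unitary. A
\emph{burst} is a path which consists of a marker followed by edges of
type (b), ending at $o$. Bursts correspond to pairs $(u,v)\in R$. The
burst of $(u,v)$ has length $|v|+1$ and probability $\eps q^{|v|}$, and
the tensor product of its unitaries is
\begin{equation}\label{eqn:burst}
(1+\lambda^2)^{-1/2}(W_u-\lambda W_v),\qquad\text{where}\quad
W_u:=M\otimes\chi_{u(1)}\otimes\cdots\otimes\chi_{u(|u|)}
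\otimes I\otimes\cdots\otimes I.
\end{equation}
Each tensor factor here acts on one copy of $\sK$. The vectors $[W_u]$
are orthonormal.
\end{notation}

The signal is $W_{u_0}+W_{u_0}^*$, and modulo the noise each $[W_u]$
equals $\lambda[W_v]$. An infinite orbit therefore allows the signal to
be absorbed into the noise, whereas a terminating orbit leaves a vector
orthogonal to the noise. The next three results make this precise.

\begin{proposition}\label{prp:upper}
If the orbit reaches $u_\ell$ then, for all $n$,
\[
\tfrac12\sqrt{F_n}\le\frac{\sqrt n}{2q}
+2\sqrt{\frac{n}{\eps q}}\,\sum_{j=0}^{\ell-1}\sqrt{2j+3}\,
\Bigl(\frac{\lambda}{\sqrt q}\Bigr)^j+2n\lambda^\ell .
\]
\end{proposition}
\begin{proof}
Extend a strategy of length $n$ by $\ell+1$ steps which carry no signal
and act on fresh tensor factors. This changes neither $d(O)$ nor
$\tr(\rho_0O^2)$. For $t\le n$ and $|u|\le\ell$, define the unitary
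operator
\[
W_t(u):=\pi_{t+|u|}(\chi_{u(|u|)})\cdots\pi_{t+1}(\chi_{u(1)})\,\pi_t(M).
\]
Let $j<\ell$ and let $\beta$ be the burst of $(u_j,u_{j+1})$. Its length
$L$ is at most $j+2$. Let $\alpha$ be the path made of $L$ loops at $o$.
The probabilities of these paths satisfy
$p_\alpha\ge p_\beta\ge\eps q^{j+1}$. On the records of
$J:=\{t,\ldots,t+L-1\}$, let
\[
h_{t,j}:=\Bigl(\frac{1+\lambda^2}{p_\alpha p_\beta}\Bigr)^{1/2}
\bigl(\dyad{\alpha}{\beta}+\dyad{\beta}{\alpha}\bigr).
\]
Both paths run from $o$ to $o$. Hence, as in \eqref{eqn:burst},
\[
X_{t,j}:=V_J^*h_{t,j}V_J=(B+B^*)\otimes\dyad{o}{o},\qquad
\text{where }B:=W_t(u_j)-\lambda W_t(u_{j+1}),
\]
and $\|h_{t,j}V_J\|^2=(1+\lambda^2)(p_\alpha^{-1}+p_\beta^{-1})
\le4/(\eps q^{j+1})$. Apply Lemma~\ref{lem:scales} to the operators
\[
V_JX_{t,j}-h_{t,j}V_J=-(I-V_JV_J^*)h_{t,j}V_J ,
\]
which are annihilated by $V_J^*$. This gives
\begin{equation}\label{eqn:noisej}
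\Bigl\|\sum_{t=1}^n\bigl(\iota_t(X_{t,j})-h_{t,j}\Xi\bigr)\Bigr\|
\le2\Bigl(\frac{(2j+3)n}{\eps q^{j+1}}\Bigr)^{1/2}.
\end{equation}
Next, let $a_x$ and $a_x'$ be the abort edges at $x$, each of
probability $p_x\ge2q$. On the record of step $t$, let
$h_t':=\sum_{x\ne o}p_x^{-1}(\dyad{a_x}{a_x'}+\dyad{a_x'}{a_x})$. Then
\[
X_t':=V_t^*h_t'V_t=\pi_t(G)\otimes(I-\dyad{o}{o}),
\]
and Lemma~\ref{lem:scales} gives
$\|\sum_t(\iota_t(X_t')-h_t'\Xi)\|\le\sqrt n/(2q)$.

Since $W_t(u_0)=\pi_t(M)$, a telescoping sum shows that
\[
\pi_t(G)\otimes I=X_t'+\sum_{j<\ell}\lambda^jX_{t,j}
+\lambda^\ell\bigl(W_t(u_\ell)+W_t(u_\ell)^*\bigr)\otimes\dyad{o}{o}.
\]
The last term has norm at most $2\lambda^\ell$. The result follows from
\eqref{eqn:noisej} and \eqref{eqn:gauge}, with
$h=\sum_t(h_t'+\sum_{j<\ell}\lambda^jh_{t,j})$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $m\ge2$, let $f$ be a real function on words which vanishes on those
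longer than $m-2$, and let $Y:=\sum_wf(w)W_w\in\sB(\sK^{\otimes m})$.
Let $e$ and $e'$ be paths of length $m$ from $o$, and let
$U_e:=U_{e_1}\otimes\cdots\otimes U_{e_m}$. Then $[Y]\perp[U_e^*U_{e'}]$
unless $e'$ begins with the burst of a pair $(u,v)$ such that
$f(u)\ne\lambda f(v)$.
\end{lemma}
\begin{proof}
Suppose the inner product is not zero. Each $W_w$ has charge $1$ at
step~$1$ and charge $0$ elsewhere. Hence the charge of $e_1'$ exceeds
that of $e_1$ by $1$ modulo $4$, and the two paths have equal charges at
all later steps. Edges from $o$ have charge $0$ or $1$, so $e_1$ is the
loop and $e_1'$ is the marker.

Let $t_0$ be the first step after step~$1$ at which the common charge is
not zero, and let $t_0:=m+1$ if there is none. Before $t_0$, the path
$e$ consists of loops at $o$.

Suppose $t_0\le m$. Then $e_{t_0}$ is the marker, and hence so is
$e'_{t_0}$. Before $t_0$, the path $e'$ must therefore consist of the
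burst of some pair $(u,v)$ followed by loops. At step $t_0$ the operator
$U_e^*U_{e'}$ is the identity. Words do not contain the letter $0$, so
only words $w$ with $|w|+1<t_0$ contribute to the inner product. For
these, the steps from $t_0$ onwards give a factor which is independent
of $w$. By \eqref{eqn:burst}, the inner product is a multiple of
$f(u)-\lambda f(v)$.

Suppose $t_0=m+1$. If $e'$ returns to $o$ within the $m$ steps, then it
is a burst followed by loops and the same conclusion holds. If not, then
$U_{e_m'}=\chi_{ab}$ with $a,b\ne0$. This operator is traceless, while
$U_{e_m}$ and the last factor of each $W_w$ equal $I$. The inner product
is then zero, contrary to assumption.
\end{proof}

\begin{proposition}\label{prp:lower}
Suppose the orbit reaches $u_\ell$ and never returns to it. Let
$f(w):=\lambda^j$ if $w$ leads to $u_\ell$ in $j\ge0$ steps, and
$f(w):=0$ if $w$ never leads to $u_\ell$. Let $p:=0$ if $u_\ell$ has no
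successor, and $p:=\eps q^{|u_{\ell+1}|}$ otherwise. There exists
$g\ge2\lambda^\ell/\|f\|_2$ such that, for all $n$,
\[
\sqrt{F_n}\ge2qNg-(2Ng+4m)Np,\qquad\text{where }
m:=\ell+2\text{ and }N:=\lfloor n/(m+1)\rfloor .
\]
\end{proposition}
\begin{proof}
Rewriting never shortens a word, so $f$ vanishes on words longer than
$\ell$. As successors are unique, $f(u)=\lambda f(v)$ for all
$(u,v)\in R$ with $u\ne u_\ell$. Call a path of length $m$ from $o$
\emph{good} unless it begins with the burst of $(u_\ell,u_{\ell+1})$.
Let $\mathcal U$ consist of the $U_e$ with $e$ good, let $A$ be the sum
of the $m$ copies of $G$ on $\sK^{\otimes m}$ and let $Y$ be as in
Lemma~\ref{lem:orth}. Then $\langle[Y],[A]\rangle=f(u_0)=\lambda^\ell$
and $\|[Y]\|=\|f\|_2$, so Lemma~\ref{lem:code} provides $C$,
$\mathcal R$ and $g$.

The strategy stores one qubit, initially in the $+1$ eigenvector of
$\sigma_1$, and runs $N$ rounds of $m+1$ steps. The first step of a
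round is a test. The probe and an ancilla are prepared in the vector
$\omega$, and after the step the projection onto $\omega$ is measured.
If the test succeeds, the stored qubit is encoded by $C$, the $m$
copies of $\sK$ are used in the remaining steps and $\mathcal R$ is
applied. If it fails, the stored qubit is left alone for that round.
Finally, $O=\sigma_2$ is measured.

Given that the test meets the edge $e$, it succeeds with probability
$|\ntr(U_ee^{-\I\theta G})|^2$. This has derivative zero at $\theta=0$,
because $\ntr U_e\ne0$ requires charge $0$ and $\ntr(U_eG)\ne0$ requires
charge $\pm1$. Hence $d(O)=\E\,d_*$, where $d_*$ is the slope
conditional on the path and the test results, and the expectation is
taken at $\theta=0$. At $\theta=0$, only the loop and the edges with
labels $(0,b)$ can give success, and all of these end at $o$.

Let $N_1$ be the number of rounds whose test succeeds, and let $N_2$ be
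the number of these whose last $m$ steps are not good. Before any step
the source is at $o$ with probability at least $4q$, so
$\E N_1\ge4q(1-\eps)N\ge2qN$. Also $\E N_2\le Np$.

If $N_2=0$ then $d_*=gN_1$, by Lemma~\ref{lem:code}. In general, the
derivative of the qubit channel has norm at most $g$ in a good round and
at most $2\|A\|\le4m$ in any other, so $|d_*|\le gN+4mN_2$. In all cases,
therefore, $d_*\ge gN_1-(2gN+4m)N_2$. Taking expectations completes the
proof.
\end{proof}

\begin{theorem}\label{thm:main}
Consider the source of a rewriting system, with $\lambda<1/5$. If the
orbit terminates then $F_n\asymp n^2$. If it does not then
$F_n\asymp n$.
\end{theorem}
\begin{proof}
If the orbit terminates at $u_\ell$, Proposition~\ref{prp:lower} applies
with $p=0$ and gives $F_n\ge(2qNg)^2$. As $F_n\le16n^2$, the first claim
follows.

If the orbit does not terminate, let $\ell\to\infty$ in
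Proposition~\ref{prp:upper}. The series converges because
$\lambda<\sqrt q$, so $F_n=O(n)$. For the reverse inequality, prepare
$|0\rangle\in\C^4$ before each step and measure
$\I(\dyad{0}{1}-\dyad{1}{0})$ after it. Let $O$ be the sum of these $n$
observables. Given the path, the outcomes at $\theta=0$ are independent,
centred and bounded by $1$, so $\tr(\rho_0O^2)\le n$. An edge of charge
$0$ contributes $2$ to the slope, a marker contributes $-2$ and an abort
edge contributes $0$. Each step therefore contributes at least
$2(1-2\eps)\cdot4q\ge4q$ on average, and $F_n\ge16q^2n$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Undecidability}

\begin{lemma}\label{lem:minsky}
No algorithm decides, from the automaton of a rewriting system, whether
its orbit terminates.
\end{lemma}
\begin{proof}
A two-counter machine has finitely many control states. Each of them,
apart from the halting state, carries an instruction of one of two
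kinds. The first adds one to a counter $c\in\{1,2\}$. The second
subtracts one from counter $c$ if it is positive, and branches according
to whether it was. It is undecidable whether such a machine halts when
started with both counters at zero \cite[Chapter~14]{Min67}.

Given a machine, call the letters in the odd positions of a word its
\emph{log}, and those in the even positions its \emph{tokens}. The log
has one letter for each instruction executed: $2$ if a subtraction took
place, and $1$ otherwise. By replaying the log, a finite automaton can
find the control state, the last instruction and the parity which the
sum of the counters should have. The value of counter $c$ is the number
of tokens equal to $c$. The successor of $u$ is defined as follows.
\begin{itemize}
\item[(i)] If $|u|$ is odd, append the token $c$ if the last instruction
added to counter $c$, and append the token $3$ otherwise.
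\item[(ii)] If $|u|$ is even and the number of tokens other than $3$ has
the wrong parity, change the first token $c$ to $3$, where $c$ is the
counter named in the last instruction.
\item[(iii)] Otherwise, unless the control state is the halting state,
append the log letter for the next instruction. This letter depends only
on the control state and on which tokens are present.
\end{itemize}
A word has no successor if its log cannot be replayed or the prescribed
action is impossible. A finite automaton which reads $u$ and $v$
together can check all these conditions, and it can be computed from the
machine. The orbit performs each instruction in two or three steps, so
it terminates exactly when the machine halts.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Fix the three-qubit probe and signal of Section~\ref{sec:main}, and a
rational number $\eps\in(0,1/4]$. There is a computable sequence of
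random-unitary sources, with rational probabilities and with matrix
entries in $\mathbb Q(\I)$, such that
\begin{itemize}
\item[\textup{(i)}] each has a vertex at which no error occurs with
probability $1-\eps$, and which is reached from every vertex in one step
with probability at least $4/25$,
\item[\textup{(ii)}] each satisfies either $F_n\asymp n^2$ or
$F_n\asymp n$, and
\item[\textup{(iii)}] no algorithm decides which of these holds.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\lambda=11/60$, so that $\lambda<1/5$ and
$(1+\lambda^2)^{1/2}=61/60$. Apply Theorem~\ref{thm:main} to the systems
constructed in Lemma~\ref{lem:minsky}.
\end{proof}

\begin{remark}
If $\eps<2/25$ then $\kappa>1/2$ for these sources, so the condition
$\Delta>0$ of Theorem~\ref{thm:criterion} is itself undecidable.
Moreover, the machines which never halt cannot be enumerated. Hence any
sound and computable hierarchy of upper bounds fails to certify
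$F_n=O(n)$ for some source of which this is true. Like
\eqref{eqn:hnks}, these statements concern exactly specified noise.
\end{remark}

\subsection{Intermediate exponents}

\begin{theorem}\label{thm:exponents}
Let $\gamma\in(1,2)$ and $\eps\in(0,1/4]$. There is a random-unitary
source with two vertices, acting on three qubits and with property
\textup{(i)} of Theorem~\ref{thm:undecidable}, for which there are
constants $c,C>0$ such that
\[
c\,n^\gamma(\log n)^{-2}\le F_n\le C\,n^\gamma\log n
\qquad\text{for all large }n.
\]
\end{theorem}
\begin{proof}
Let $R$ append the letter $1$ to each word consisting only of $1$s, so
that $u_j$ is the word of $j$ ones. The automaton has a loop labelled
$(1,1)$ at its initial state, and a transition labelled $(0,1)$ to an
accepting state. That state is discarded in Definition~\ref{def:burst},
which leaves two vertices.

Take $\lambda:=q^{1-\gamma/2}$, so that $\sqrt q<\lambda<1$. Let $\ell$
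be the least integer with $q^\ell\le1/n$. Then $\ell\asymp\log n$,
$q^{-\ell}\asymp n$ and $n\lambda^\ell\asymp n^{\gamma/2}$. The sum in
Proposition~\ref{prp:upper} is $O(\sqrt\ell\,\lambda^\ell q^{-\ell/2})$,
so $\sqrt{F_n}=O(\sqrt\ell\,n\lambda^\ell)$. This is the upper bound.

In Proposition~\ref{prp:lower}, $\|f\|_2^2\le(1-\lambda^2)^{-1}$ and
$Np\le n\eps q^{\ell+1}\le q/4$. Hence
\[
\sqrt{F_n}\ge qNg-m\ge2q(1-\lambda^2)^{1/2}N\lambda^\ell-m .
\]
Since $N\asymp n/\log n$ and $m=O(\log n)$, the lower bound follows.
\end{proof}

\begin{remark}
If $\Delta_m=0$ for some $m$ then $F_n=O(n)$, by \eqref{eqn:split}. For
these sources, therefore, $\Delta_m>0$ for every $m$. Revealing the
memory after every $m$ steps gives a bound which is quadratic in $n$,
and so too large by a power of $n$, whichever fixed $m$ is used.
\end{remark}

\subsection{Continuous time}

\begin{definition}
Take a random-unitary source with a fixed starting vertex, and add a
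\emph{clock} qubit to the probe. On $\sK\otimes\C^2\otimes\C^S$, consider
the Lindblad equation with Hamiltonian $\theta G$ and jump operators
\[
L_e:=K_e\otimes\sigma_1\otimes\dyad{y}{x}\qquad(e:x\to y).
\]
The factor $\C^S$ is inaccessible. Any finite number of instantaneous
unitary controls may be applied to the probe, the clock and ancillas.
Let $F(T)$ be the optimal Fisher information at time $T$.
\end{definition}

Since $\sum_eL_e^*L_e=I$, the source takes a step and the clock flips at
each point of a unit-rate Poisson process. Let $N_T$ be the number of
points up to time $T$.

\begin{proposition}\label{prp:poisson}
For all $n\ge1$ and $T>0$,
\[
\mathbb P(N_T>n)\sqrt{F_n}\le\sqrt{F(T)}
\le(\E F_{N_T})^{1/2}+2\|G\|\sqrt T .
\]
\end{proposition}
\begin{proof}
Fix a protocol, and an observable $O$ with second moment at most $1$.
Given the jump times, let $\Xi_t$ be the state of the walk at time $t$,
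for $\theta=0$. Then $\I\dot\Xi_T$ is the integral over $t$ of the vector
obtained by inserting $G$ at time $t$. Write it as the sum of the
insertions just before the jumps, plus a remainder $z_T$.

Given the jump times, the first part comes from a strategy of length
$N_T$, with the clock regarded as an ancilla. It contributes at most
$\E\bigl(F_{N_T}^{1/2}\|O\Xi_T\|\bigr)\le(\E F_{N_T})^{1/2}$ to the
slope. The remainder $z_t$ is transformed unitarily by the controls and
satisfies $\mathrm dz_t=G\Xi_t\,\mathrm dt$ between jumps. At a jump it
becomes the image of $z_{t-}-G\Xi_{t-}$ under an isometry. Jumps occur
at unit rate, so the cross terms cancel in expectation and
\[
\frac{\mathrm d}{\mathrm dt}\E\|z_t\|^2=\E\|G\Xi_t\|^2\le\|G\|^2 .
\]
Thus $z_T$ contributes at most $2\|G\|\sqrt T$, which proves the upper
bound.

Conversely, take a strategy of length $n$ and an observable $O$. Write
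$d(O)=\sum_kd_k$, where $d_k$ comes from the signal at step $k$. Measure
the clock at intervals of length $\delta$, and apply the next control
whenever it has flipped. After the $n$th flip, move the probe into an
ancilla and measure $O$. Report $0$ if fewer than $n$ flips are seen.

Two jumps share an interval with probability $O(\delta)$, and otherwise
each control is late by at most $\delta$. Let $s_1,\ldots,s_n$ be the
waiting times between jumps. As $\delta\to0$, the second moment tends to
$\mathbb P(N_T\ge n)\tr(\rho_0O^2)$ and the slope tends to
\[
\sum_kd_k\,\E\bigl(s_k1_{\{s_1+\cdots+s_n\le T\}}\bigr)
=d(O)\int_0^T\frac{t^ne^{-t}}{n!}\,\mathrm dt
=d(O)\,\mathbb P(N_T>n).
\]
This proves the lower bound.
\end{proof}

\begin{theorem}\label{thm:continuous}
Consider a four-qubit probe and a finite hidden environment, which
evolve under a time-independent Lindblad equation with arbitrarily fast
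control of the probe. For generators with entries in $\mathbb Q(\I)$, no
algorithm decides whether $F(T)\asymp T^2$ or $F(T)\asymp T$, even when
one of these is promised. For every $\gamma\in(1,2)$ there is a
generator with a two-dimensional environment for which
$F(T)=T^{\gamma+o(1)}$.
\end{theorem}
\begin{proof}Apply Proposition~\ref{prp:poisson}, with $n=\lfloor T/2\rfloor$, to the
sources of Theorems~\ref{thm:undecidable} and~\ref{thm:exponents}. Note
that $\mathbb P(N_T>n)\to1$ and that $\E N_T^a\le(T^2+T)^{a/2}$ for
$0<a\le2$.
\end{proof}

\begin{remark}
The three negative results apply to every larger class of noise, and in
particular to quantum memories. Theorem~\ref{thm:criterion} is proved
only for classical memories, and no criterion is claimed when
$\kappa\le1/2$. Example~\ref{exa:sharp} shows that one would have to take
account of what is lost at the ends of the experiment.
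\end{remark}

\end{document}
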